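\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Dubrovin's superpotential as a compact spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semi-simple points of conformal Frobenius manifolds whose cohomological field theory is produced by topological recursion on a compact curve. The criterion consists of a condition on the Gram matrix of the vanishing periods and a bound on the spectrum of the grading operator. When it holds, the curve comes from Dubrovin's formula for the superpotential and its Bergman kernel is explicit. We also solve the problem for parabolic curves, and for compact curves whose bidifferential has arbitrary poles. The quantum cohomology of $\mathbb P^k$, $k\ge2$, has no spectral curve of any of these three kinds.
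\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Goal of the paper}
A semi-simple point of a conformal Frobenius manifold determines a cohomological field theory (CohFT) $\alpha$. Its correlators are computed by topological recursion on a union of disks \cite{DOSS,Mil14}. Much of the theory of topological recursion \cite{EO}, however, needs a compact curve.

Dunin-Barkowski, Norbury, Orantin, Popolitov and Shadrin \cite[Theorems 5.1 and 6.1]{DNOPS} proposed to use Dubrovin's superpotential $(\mathcal D,\la,p)$ as such a curve. Their theorem has three hypotheses: $\mathcal D$ is compact, each singular fiber of $\la$ contains one critical point, and $p$ passes a compatibility test with the Bergman kernel. For finite monodromy groups they also treat a modified recursion with additional poles \cite[Section 10]{DNOPS}, following Milanov \cite{Mil15}.

Later work went in two directions. The first starts from a family of branched coverings. Hurwitz Frobenius manifolds have compact spectral curves \cite{DNOPS2}, and no other Frobenius manifolds arise from the recursion on such families \cite{Mil17}. The second gives up compactness. Xiong and Zhou \cite{XZ} recently constructed, at every semi-simple point, a spectral curve on a simply connected plane domain. They suggest that their curves may fail to have a compactification in some cases.

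This leaves the following question. Given an abstract Frobenius manifold, does it have a compact spectral curve, and how does one find it? We answer it at every semi-simple point, with no genericity assumption.

\subsection{Description of the main results}
Let $n$ be the rank and $V$ the grading operator. The Gauss--Manin system has $n$ distinguished solutions $\beta_1(\la),\dots,\beta_n(\la)$, the vanishing periods, with a constant Gram matrix $C$; see Section~\ref{sec:GM}. Up to a factor $2$, this is the matrix that Dubrovin \cite{Dub98} identifies with the symmetrized Stokes matrix. Let $\eps_1,\dots,\eps_N$ be the standard orthonormal basis of $\C^N$, with the bilinear scalar product. We use four conditions.
\begin{itemize}
\item[(A)] For some $N$ there are roots $r_i=\eps_{a_i^+}-\eps_{a_i^-}$, $a_i^+\ne a_i^-$, such that $C_{ij}=\langle r_i,r_j\rangle$ for $i,j=1,\dots,n$.
\item[(S)] Every eigenvalue $\mu$ of $V$ satisfies $|\re\mu|\le\half$, and $V$ has no nontrivial Jordan block with eigenvalue $\pm\half$.
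\item[(L)] If $k\in\ker C$, then $\sum_i k_i\beta_i$ does not depend on $\la$.
\item[(F)] The derivatives $d\beta_i/d\la$ are algebraic functions of $\la$.
\end{itemize}
Condition (L) is empty when $C$ is non-degenerate. The clause on Jordan blocks is empty when $V$ is diagonalizable, as is assumed in \cite{DNOPS}. Our results, Theorems~\ref{thm:compact}, \ref{thm:parabolic} and~\ref{thm:algebraic}, are the three equivalences
\begin{equation}\label{eq:table}
\begin{array}{ccc}
\alpha\text{ has a compact spectral curve}&\Longleftrightarrow&\text{(A) and (S)}\\
\Downarrow&&\\
\alpha\text{ has a parabolic spectral curve}&\Longleftrightarrow&\text{(A) and (L)}\\
\Downarrow&&\\
\alpha\text{ has an algebraic model}&\Longleftrightarrow&\text{(F)}
\end{array}
\end{equation}
In all three lines $x$ may be multivalued. Parabolic curves include all punctured compact surfaces, with essential singularities allowed at the punctures. In an algebraic model the curve is compact but the bidifferential may have any poles, as in the modified recursions of \cite{Mil15,DNOPS}.

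The first line replaces the three hypotheses of \cite{DNOPS} by a necessary and sufficient condition. The roots $r_i$ prescribe how to glue the curve, and the periods give $y$ and $B$. When $C$ is indecomposable, the compact curve is unique. In the situation of \cite{DNOPS}, condition (A) is automatic and the compatibility test is replaced by (S); see Corollary~\ref{cor:dubrovin}.

Two ingredients come from earlier work. The kernel of Section~\ref{sec:kernel} is due to Milanov \cite{Mil15} for simple singularities and is used in general in \cite{XZ}. The periods and monodromy data of Hurwitz manifolds were computed in \cite{Shr,KS}. In view of these papers and \cite{Mil17}, the necessity of (A) and (S) is to be expected when $x$ is a meromorphic function on a compact curve. The new points are their sufficiency, the uniqueness of the curve, and the obstructions in the full generality of \eqref{eq:table}.

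\subsection{Contributions to the theory of topological recursion}

\subsubsection{Open curves are unavoidable}
In each rank only finitely many matrices satisfy (A). For all other $C$, the open curves of \cite{XZ} cannot be replaced by a compact curve, by $\C$, or by any punctured compact surface. For a Fano manifold of dimension at least two with semi-simple quantum cohomology, there is not even an algebraic model (Theorem~\ref{thm:QH}). This proves the failure of compactification suggested in \cite{XZ}.

\subsubsection{Bergman kernel and Torelli marking}
On a connected compact curve the CohFT determines the Bergman kernel. Hence the marking cannot be chosen freely, contrary to what is stated in \cite[Theorem 6.1]{DNOPS}; see Remark~\ref{rem:marking}.

\subsection{Guide to the paper}
Section~\ref{sec:recollection} fixes conventions, and Section~\ref{sec:kernel} expresses the condition on $B$ through periods. Sections~\ref{sec:parabolic}, \ref{sec:compact} and~\ref{sec:general} treat parabolic curves, compact curves and algebraic models. Section~\ref{sec:examples} contains applications. The appendix shows in rank~2 that the three classes in \eqref{eq:table} are different.

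\section{Recollection of basic facts}\label{sec:recollection}

\subsection{Frobenius manifolds and cohomological field theories}
Fix a semi-simple point of a conformal Frobenius manifold with flat unit, of rank $n$ and conformal dimension $d$ \cite{Dub96,Dub98}. We work in the normalized canonical frame $e_1,\dots,e_n$. Multiplication by the Euler field is $U=\operatorname{diag}(u_1,\dots,u_n)$. The grading operator $V$ and the unit vector $\un$ satisfy $V^T=-V$ and $V\un=-\frac d2\un$, and all components of $\un$ are non-zero. The point is \emph{tame} if the $u_i$ are distinct. We assume this only where we say so.

The CohFT $\alpha$ is obtained from the topological field theory at this point by the action of the series $R(z)=\sum_m R_mz^m$ determined by
\begin{equation}\label{eq:R}
R_0=I,\qquad [R_{m+1},U]=(m+V)R_m .
\end{equation}
This series satisfies $R(-z)^TR(z)=I$; see \cite{Giv,Tel,PPZ}. Note that $V=[R_1,U]$, so $V_{ij}=0$ whenever $u_i=u_j$.

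\subsection{The Gauss--Manin system and Dubrovin's superpotential}\label{sec:GM}
A prime denotes $d/d\la$. The Gauss--Manin system is the Fuchsian system
\begin{equation}\label{eq:GM}
(\la-U)\phi'+(V+\half)\phi=0 .
\end{equation}
Differentiating it gives
\begin{equation}\label{eq:GM1}
(\la-U)\phi''+(V+\tfrac32)\phi'=0 .
\end{equation}
For two solutions the symmetric pairing $(\phi|\chi):=\phi^T(\la-U)\chi$ is independent of $\la$, because $V$ is skew-symmetric.

From each of the distinct values among the $u_i$ draw a ray to infinity, the rays being parallel and disjoint. Let $D$ be their complement. Fix branches of $w_i=\sqrt{2(\la-u_i)}$ on $D$, the same branch for equal values. Put $f_m(w)=w^{2m-1}/(2m-1)!!$, with $(-1)!!=1$ and $(-3)!!=-1$. Then $f_m'=f_{m-1}$ and $(\la-u_i)f_m'(w_i)=(m-\half)f_m(w_i)$. By \eqref{eq:R}, the series
\begin{equation}\label{eq:phi}
\phi^{(i)}:=\sum_{m\ge0}(-1)^{m+1}R_me_i\,f_m(w_i)=-\frac{e_i}{w_i}+R_1e_i\,w_i+\cdots
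\end{equation}
solves \eqref{eq:GM}. As a formal solution at a Fuchsian point it converges, and it extends to $D$. We set
\[
\beta_i:=2\phi^{(i)},\qquad C_{ij}:=(\beta_i|\beta_j).
\]
In the notation of \cite{Dub98,DNOPS} we have $C_{ij}=2G^{ij}$. The following lemma is standard at tame points.

\begin{lemma}\label{lem:local}
Let $u$ be one of the $u_i$ and $J=\{j:u_j=u\}$. Then $C_{ij}=2\delta_{ij}$ for $i,j\in J$. For every solution $\chi$, the difference $\chi-\sum_{j\in J}(\chi|\beta_j)\phi^{(j)}$ is holomorphic at $u$. In particular, the monodromy around $u$ is
\begin{equation}\label{eq:monodromy}
\chi\mapsto\chi-\sum_{j\in J}(\chi|\beta_j)\beta_j ,
\end{equation}
and $\chi$ is a polynomial if and only if it is orthogonal to all $\beta_i$.
\end{lemma}

\begin{proof}
Let $P$ be the coordinate projector onto the $e_j$, $j\in J$. The residue of \eqref{eq:GM} at $u$ is $-P(V+\half)$. Since $PVP=0$, it is diagonalizable, with eigenvalue $-\half$ of multiplicity $|J|$ and all other eigenvalues $0$. Hence every solution is a combination of the $\phi^{(j)}$, $j\in J$, and of a solution holomorphic at $u$. The pairing of a holomorphic solution with $\phi^{(j)}$ is constant and odd in $w_j$, so it vanishes. For $i,j\in J$ we have
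\[
(\la-U)\phi^{(j)}=-\half w_je_j+w_j(u-U)R_1e_j+O(w_j^3),\qquad e_i^T(u-U)=0,
\]
so $(\phi^{(i)}|\phi^{(j)})=\half\delta_{ij}$. This determines the coefficients. Finally, an entire solution is a polynomial because infinity is a regular singular point.
\end{proof}

We write $H$ for the span of the $\beta_i$, and $H_0\subset H$ for the subspace of solutions independent of $\la$. By Lemma~\ref{lem:local}, $H$ is invariant under monodromy and $H_0$ is orthogonal to $H$.

To a solution $\phi$ we attach a function $p$ by $p'=-\un^T\phi$. For $d\ne1$, Equation~\eqref{eq:GM} shows that one can take
\begin{equation}\label{eq:p}
p=\frac{2}{1-d}\,\phi^T(U-\la)\un .
\end{equation}
This is Dubrovin's formula. His superpotential $(\mathcal D,\la,p)$ is obtained at a tame point from a solution with $(\phi|\beta_i)=1$ for all $i$, by continuing the inverse function $\la(p)$ across the cuts \cite{Dub98}, \cite[Section 2.4]{DNOPS}. At the critical point over $u_i$, the part of $p'$ that is odd in $w_i$ equals $-\un^T\phi^{(i)}$.

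\subsection{Spectral curve topological recursion via CohFTs}
A \emph{spectral curve} $(\Sigma,dx,y,B)$ consists of the following data.
\begin{itemize}
\item A Riemann surface $\Sigma$ and a meromorphic 1-form $dx$, not necessarily exact. Its zeros $c_1,\dots,c_n$ are simple, and each component of $\Sigma$ contains at least one of them.
\item Holomorphic germs $y$ at the points $c_i$, with $dy(c_i)\ne0$.
\item A symmetric bidifferential $B$, with a double pole of biresidue $1$ on the diagonal and no other pole.
\end{itemize}
Near $c_i$ choose a coordinate $w_i$ with $dx=w_i\,dw_i$, and let $\sigma_i(w_i)=-w_i$. Odd parts are taken with respect to $\sigma_i$. The recursion of \cite{EO} defines differentials $\omega_{g,k}$ by taking residues at the $c_i$ against the kernel
\[
\frac{\int_{\sigma_i(z)}^zB(\cdot,z_0)}{2\,\bigl(y(\sigma_i(z))-y(z)\bigr)\,dx(z)} .
\]
Near $(c_i,c_j)$ write $B=\bigl(\delta_{ij}(w-\tilde w)^{-2}+\sum_{k,l} B^{ij}_{kl}w^k\tilde w^l\bigr)dw\,d\tilde w$.

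\begin{definition}
The spectral curve \emph{represents} $\alpha$ if, for some choice of the labels and of the signs of the $w_i$,
\begin{gather}
\text{the odd part of $dy/dx$ at $c_j$ is }-\un^T\phi^{(j)},\label{eq:R1}\\
\sum_{k,l\ge0}(2k-1)!!\,(2l-1)!!\,B^{ij}_{2k,2l}\,\zeta_1^k\zeta_2^l=
\frac{\delta_{ij}-\bigl(R(-\zeta_1)^TR(-\zeta_2)\bigr)_{ij}}{\zeta_1+\zeta_2}.\label{eq:R2}
\end{gather}
\end{definition}

This is the identification of \cite{DOSS}, and it is the sense in which a curve produces a CohFT in \cite{DNOPS,XZ}. By \cite{DOSS} it implies, for $2g-2+k>0$,
\begin{equation}\label{eq:DOSS}
\omega_{g,k}=\sum_{\substack{i_1,\dots,i_k\\ m_1,\dots,m_k}}\int_{\overline{\mathcal M}_{g,k}}\alpha_{g,k}(e_{i_1},\dots,e_{i_k})\prod_{s=1}^k\psi_s^{m_s}\;\prod_{s=1}^kW^{i_s}_{m_s}(z_s),
\end{equation}
where
\[
W^i_m=\sum_{l\le m}\sum_j(R_{m-l})_{ij}\,\Xi^j_l,\qquad \Xi^j_l=(2l-1)!!\Res_{w_j=0}w_j^{-2l-1}B(w_j,\cdot).
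\]
Every compact spectral curve determines a CohFT, possibly without flat unit \cite{Ey,DOSS}, and a semi-simple CohFT determines its $R$-matrix and translation \cite{Tel}. So a compact curve represents $\alpha$ exactly when its CohFT is $\alpha$.

In \cite{DNOPS} the local coordinates satisfy $dx=-w_i\,dw_i$. The change of convention multiplies $w_i$ and $y$ by $\sqrt{-1}$, and each $\omega_{g,k}$ by a constant.

For $\la\in D$ close to $u_i$, we denote by $z_i^\pm(\la)$ the points near $c_i$ with coordinate $\pm w_i(\la)$. They satisfy $(z_i^\pm)^*dx=d\la$. We do not assume that a global primitive of $dx$ takes the value $u_i$ at $c_i$.

\section{Periods and the bidifferential $B$}\label{sec:kernel}

In this Section we rewrite \eqref{eq:R2} as an identity that can be continued analytically. The kernel below appears in \cite{Mil15,XZ}; we include proofs in order to cover non-tame points. Put $t=\la_1-\la_2$ and $\partial_s=\partial/\partial\la_s$. For solutions $\phi,\chi$ of \eqref{eq:GM} define
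\begin{equation}\label{eq:K}
\begin{aligned}
K(\phi,\chi)&:=\partial_2\,\frac{\phi(\la_1)^T(\la_2-U)\chi(\la_2)}{t}\\
&=\frac{\phi(\la_1)^T\bigl(\frac{\la_1+\la_2}{2}-U\bigr)\chi(\la_2)}{t^2}-\frac{\phi(\la_1)^TV\chi(\la_2)}{t}.
\end{aligned}
\end{equation}
The second expression shows that $K$ is invariant under the exchange of $(\phi,\la_1)$ and $(\chi,\la_2)$.

\begin{lemma}\label{lem:K}
\textup{(a)} $K(\phi,\chi)-(\phi|\chi)/t^2$ is holomorphic on $D\times D$.

\textup{(b)} $(\partial_1+\partial_2)K(\phi,\chi)=-\phi'(\la_1)^T\chi'(\la_2)$.

\textup{(c)} $K(\phi,\chi)=0$ if $\phi\in H_0$ and $\chi\in H$.
\end{lemma}

\begin{proof}
Let $F=\phi(\la_1)^T(\la_2-U)\chi(\la_2)$. On the diagonal $F$ equals the constant $(\phi|\chi)$, which gives (a). In case (c), $F$ is identically equal to $(\phi|\chi)=0$. By \eqref{eq:GM},
\[
\partial_2F=\phi(\la_1)^T(\half-V)\chi(\la_2)=-\phi'(\la_1)^T(\la_1-U)\chi(\la_2).
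\]
Hence $(\partial_1+\partial_2)(F/t)=-\phi'(\la_1)^T\chi(\la_2)$. Applying $\partial_2$ gives (b).
\end{proof}

\begin{lemma}\label{lem:B}
Let $b=B/(dx_1dx_2)$. Condition \eqref{eq:R2} is equivalent to
\begin{equation}\label{eq:oddodd}
\sum_{s,\tilde s=\pm}s\tilde s\;b\bigl(z_i^s(\la_1),z_j^{\tilde s}(\la_2)\bigr)=K(\beta_i,\beta_j).
\end{equation}
It implies that the vector function $h=(\Xi^i_0/dx)_{i=1}^n$ satisfies
\begin{equation}\label{eq:h}
h(z_j^+(\la))-h(z_j^-(\la))=\beta_j'(\la).
\end{equation}
\end{lemma}

\begin{proof}
Write $w=w_i(\la_1)$ and $\tilde w=w_j(\la_2)$. The part of $b$ that is odd in both variables is $\delta_{ij}K_0+\sum B^{ij}_{2k,2l}w^{2k-1}\tilde w^{2l-1}$, where
\[
K_0=\frac{w^2+\tilde w^2}{w\tilde w\,(w^2-\tilde w^2)^2}
\]
is the kernel $K(\phi^{(1)},\phi^{(1)})$ of the case $n=1$. The germ $w\tilde w\bigl(K(\phi^{(i)},\phi^{(j)})-\delta_{ij}K_0\bigr)$ is even in each variable. It can have poles only if $u_i=u_j$, and only along $w=\pm\tilde w$. These poles are absent by Lemmas~\ref{lem:K}(a) and~\ref{lem:local}. Therefore
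\[
K(\phi^{(i)},\phi^{(j)})=\delta_{ij}K_0+\sum_{k,l\ge0}E_{kl}f_k(w)f_l(\tilde w)
\]
for some constants $E_{kl}$. Substitute this in Lemma~\ref{lem:K}(b), and replace $f_{k-1}(w)f_{l-1}(\tilde w)$ by $\zeta_1^k\zeta_2^l$. We obtain
\[
-\delta_{ij}+(\zeta_1+\zeta_2)\sum E_{kl}\zeta_1^k\zeta_2^l=-\bigl(R(-\zeta_1)^TR(-\zeta_2)\bigr)_{ij}.
\]
This proves the equivalence.

Comparing the terms $w^{-3}$ in Lemma~\ref{lem:K}(b), we see that the coefficient of $w^{-1}$ in $K(\beta_i,\beta_j)$ is twice the $i$-th component of $\beta_j'(\la_2)$. The coefficient of $w^{-1}$ in $b$ is $h_i$. So \eqref{eq:oddodd} implies \eqref{eq:h}.
\end{proof}

\section{Superpotential as a global spectral curve in the parabolic case}\label{sec:parabolic}

A Riemann surface is \emph{parabolic} if, for each compact subset, there are compactly supported smooth functions equal to $1$ on it with arbitrarily small Dirichlet integral. Compact surfaces are parabolic. Logarithmic cut-off functions show that removing a closed discrete set preserves this property.

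\begin{theorem}\label{thm:parabolic}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha$ is represented by a spectral curve with $\Sigma$ parabolic.
\item[(ii)] Conditions \textup{(A)} and \textup{(L)} hold.
\item[(iii)] $\alpha$ is represented by a spectral curve on which $x$ is a finite branched covering of $\C$, with $x(c_i)=u_i$.
\end{enumerate}
In case \textup{(ii)} one can take the curve constructed below, with $y$ and $B$ given by \eqref{eq:model}. On this curve $W^i_m=d\bigl((-d/dx)^m\phi_i\bigr)$.
\end{theorem}

A finite covering of $\C$ is a punctured compact surface, so (iii) implies (i). We prove the two other implications.

\subsection{Construction of the curve}\label{sec:construction}
Assume (A) and (L). Regard the $r_i$ as the edges of a graph on $\{1,\dots,N\}$, and delete the isolated vertices. Take $N$ copies of $D$. Along the cut from $u_i$, glue the sheets $a_i^+$ and $a_i^-$ crosswise, and close up the sheets that are not involved. If $u_i=u_j$ and $i\ne j$, then $C_{ij}=0$, so the two edges are disjoint and the prescription is consistent. We obtain a covering $\la\colon\Sigma\to\C$ with $n$ simple critical points $c_i$. We choose the signs of the local coordinates so that $z_i^\pm$ lies on the sheet $a_i^\pm$.

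Let $Q\subset\C^N$ be the span of the $r_i$, and let $\pi$ be the orthogonal projection onto $Q$. By (L), the rule $r_i\mapsto\beta_i$ defines a linear map $Q\to H/H_0$, and by (A) it preserves the pairings. Choose $\chi_a\in H$ representing the image of $\pi\eps_a$. Then
\begin{equation}\label{eq:chi}
(\chi_a|\beta_i)=\langle\eps_a,r_i\rangle,\qquad \chi_{a_i^+}-\chi_{a_i^-}\equiv\beta_i\pmod{H_0}.
\end{equation}
Put $\kappa_{ab}=\delta_{ab}-(\chi_a|\chi_b)$. This is the matrix of $1-\pi$. It equals $1/N'$ if $a$ and $b$ lie in the same component of the graph, with $N'$ vertices, and it vanishes otherwise.

By \eqref{eq:monodromy} and \eqref{eq:chi}, crossing a cut permutes the $\chi_a$, modulo $H_0$, exactly as it permutes the sheets. So they define a vector function $\phi$ on $\Sigma$, single-valued up to constants in $H_0$. We set $x=\la$ and, on the sheets $a$ and $b$,
\begin{equation}\label{eq:model}
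dy=-\un^T\phi\,d\la,\qquad B=\Bigl(K(\chi_a,\chi_b)+\frac{\kappa_{ab}}{(\la_1-\la_2)^2}\Bigr)d\la_1d\la_2 .
\end{equation}
For $d\ne1$, the function $y$ is thus given by Dubrovin's formula \eqref{eq:p}. Its ambiguity is a function of $x$, which does not affect the recursion.

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
By Lemma~\ref{lem:K}(c), $B$ is a single-valued symmetric bidifferential. By Lemma~\ref{lem:local} and \eqref{eq:chi}, the form $\phi\,d\la$ is holomorphic on $\Sigma$, and the odd part of $\phi$ at $c_j$ is $\phi^{(j)}$. This gives \eqref{eq:R1}.

The second expression in \eqref{eq:K} now shows that $B$ is meromorphic on $\Sigma\times\Sigma$, with polar divisor inside $\{\la_1=\la_2\}$. Every component of this set meets the part lying over $D\times D$. There, by Lemma~\ref{lem:K}(a), the polar part of $B$ on the sheets $a,b$ is $\delta_{ab}\,d\la_1d\la_2/t^2$. Hence $B$ has only the required pole on the diagonal.

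In the alternating sum \eqref{eq:oddodd} the terms with $\kappa_{ab}$ cancel. The remaining terms add up to $K(\beta_i,\beta_j)$ by \eqref{eq:chi}. So the curve represents $\alpha$.

It remains to compute $W^i_m$. Put $X^j_l=\Xi^j_l/d\la$ and $X_{-1}=0$. The part of $b(z_1,z_2)$ that is odd in $z_1$ at $c_j$ is $\sum_lf_l(w_j)X_l^j(z_2)$. Lemma~\ref{lem:K}(b) gives $(\partial_1+\partial_2)b=-\phi'(z_1)^T\phi'(z_2)$, and therefore $X_l+X_{l-1}'=(-1)^lR_l^T\phi'$. In other words, $(1+z\,d/d\la)\sum_lX_lz^l=R(-z)^T\phi'$. Multiplying by $R(z)$ we get $W_m=(-d/d\la)^m\phi'\,d\la$.
\end{proof}

\subsection{The obstruction}
Let $\Sigma$ be parabolic. Remove the zeros and poles of $dx$, and give the remaining surface $\Sigma^\circ$ the flat metric $|dx|$. A \emph{lift} of a path $\la(s)$ in $\C$ is a path in $\Sigma^\circ$ along which $dx=d\la$. A lift is determined by any one of its points. The next lemma is a form of the classical length--area argument behind Gross's star theorem.

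\begin{lemma}\label{lem:lift}
A polygonal path in $\C$ has a lift starting at almost every point of $\Sigma^\circ$.
\end{lemma}

\begin{proof}
Consider first a segment with increment $v$. Its lifts are trajectories of the flow $\Phi_s$ of $v\,\partial_x$, and $\Phi_s$ is injective and preserves area on its domain. The set of points whose trajectory is not defined on all of $[0,1]$ is closed. Let $Z$ be a compact subset of it. The trajectory of $z\in Z$ leaves every compact set at a time $T(z)\le1$. Let $\rho$ have compact support in $\Sigma^\circ$ and be equal to $1$ on $Z$. By the Cauchy--Schwarz inequality,
\[
1\le|v|^2\int_0^{T(z)}|\nabla\rho|^2(\Phi_sz)\,ds .
\]
Integrating over $Z$ gives $\operatorname{area}(Z)\le|v|^2\int_{\Sigma^\circ}|\nabla\rho|^2$. The right-hand side can be made arbitrarily small, so $Z$ has area zero. Preimages of null sets under $\Phi_1$ are null, so the general case follows by induction on the number of segments.
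\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
For each $i$ choose a simple polygonal path in $D$ from a point close to $u_i$ to a common end point. Translate all these paths by the same small vector. By Lemma~\ref{lem:lift}, for almost every such vector all the germs $z_i^\pm$ continue analytically along the corresponding paths. Let $\la_0$ be the common end point.

Denote by $z_1,\dots,z_N$ the distinct germs obtained at $\la_0$, so that $z_i^\pm$ continues to some $z_{a_i^\pm}$. By the uniqueness of lifts, $a_i^+\ne a_i^-$, and distinct germs take distinct values at $\la_0$. Hence the polar part of $b(z_a(\la_1),z_b(\la_2))$ near $(\la_0,\la_0)$ is $\delta_{ab}/t^2$.

Continue \eqref{eq:oddodd} along the $i$-th path in $\la_1$ and along the $j$-th path in $\la_2$, and compare polar parts. The left-hand side gives $\langle r_i,r_j\rangle/t^2$, where $r_i=\eps_{a_i^+}-\eps_{a_i^-}$. The right-hand side gives $C_{ij}/t^2$. This proves (A).

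If $k\in\ker C$, then $\sum k_ir_i=0$, since the scalar product is non-degenerate on a span of real vectors. Continuing \eqref{eq:h} gives $\beta_i'=h(z_{a_i^+})-h(z_{a_i^-})$. Hence $\sum k_i\beta_i'=0$, which is (L).
\end{proof}

\section{Superpotential as a compact spectral curve}\label{sec:compact}

In this Section we prove the main result and compare it with \cite{DNOPS}. The matrix $C$ is called \emph{indecomposable} if no permutation of the indices makes it block diagonal with more than one block.

\begin{theorem}\label{thm:compact}
The CohFT $\alpha$ is represented by a compact spectral curve if and only if \textup{(A)} and \textup{(S)} hold. In that case:
\begin{enumerate}
\item Condition \textup{(L)} holds, and the compactification of the curve of Section~\ref{sec:construction}, with $y$ and $B$ given by \eqref{eq:model}, represents $\alpha$.
\item On every compact curve representing $\alpha$ we have $dx=d\la$ for a meromorphic function $\la$ with $\la(c_i)=u_i$.
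\item If $C$ is indecomposable, every compact curve representing $\alpha$ is connected, and its data $(\Sigma,\la,B)$ are isomorphic to those in \textup{(1)}. The odd parts of $y$ at the $c_i$ agree up to a common sign.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: \textup{(A)} and \textup{(S)} are sufficient.}
Let $k\in\ker C$. By Lemma~\ref{lem:local}, $\sum k_i\beta_i$ is a polynomial. If it has degree $m$, its leading coefficient lies in $\ker(V+\half+m)$, so $m=0$ by (S). Thus (L) holds and Section~\ref{sec:construction} applies.

The function $\phi'$ is single-valued on $\Sigma$ and has polynomial growth. So it is meromorphic on the compactification $\overline\Sigma$. Let $v\la^\gamma$ be its leading Puiseux term at a pole of $\la$. By \eqref{eq:GM1} we have $(V+\frac32+\gamma)v=0$, so $\gamma\le-1$ by (S). Hence
\[
\phi=v_1\log\la+v_0+O(|\la|^{-\delta}),\qquad \la\phi'=v_1+o(1),
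\]
for some $\delta>0$. Substituting in \eqref{eq:GM} gives $(V+\half)v_1=0$ and $v_1=-(V+\half)v_0$. Since $V$ has no nontrivial Jordan block with eigenvalue $-\half$, we get $v_1=0$. Thus $\phi$ is holomorphic at the poles of $\la$.

Locally, by \eqref{eq:K},
\[
B=d\la_1\;d_{z_2}\Bigl(\frac{\phi(z_1)^T(\la_2-U)\phi(z_2)+\kappa_{ab}}{\la_1-\la_2}\Bigr).
\]
So $B$ is meromorphic on $\overline\Sigma\times\overline\Sigma$. For generic $z_1$ the function in parentheses is holomorphic in $z_2$ at the poles of $\la$. By this and by symmetry, the polar divisor of $B$ acquires no new component. This proves sufficiency and (1).

\smallskip
\emph{Step 2: exactness of $dx$.}
Let a compact curve represent $\alpha$. Condition (A) holds by Theorem~\ref{thm:parabolic}. The complement $\Sigma'$ of the poles of $dx$ is complete for the metric $|dx|$. We claim that
\begin{equation}\label{eq:period}
\int_\gamma dx=u_j-u_i\quad\text{for every path $\gamma$ in $\Sigma'$ from $c_i$ to $c_j$.}
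\end{equation}
Put $\la(s)=u_i+\int_{\gamma|_{[0,s]}}dx$. After a small homotopy, $\gamma$ is piecewise smooth, and for $0<s<1$ the point $\gamma(s)$ is not a zero of $dx$ and $\la(s)\notin\{u_1,\dots,u_n\}$. Let $\tilde\gamma$ be the lift of $\la(s)$ that starts as $\sigma_i\gamma$. As long as it exists, $\tilde\gamma(s)\ne\gamma(s)$ for $s>0$, and \eqref{eq:h} gives
\begin{equation}\label{eq:cont}
h(\gamma(s))-h(\tilde\gamma(s))=\beta'(\la(s)),
\end{equation}
where $\beta$ is a continuation of $\pm\beta_i$. The function $h$ is holomorphic on $\Sigma^\circ$, and near $c_k$ it equals $e_kw_k^{-3}+O(w_k^{-1})$.

By completeness, $\tilde\gamma$ can stop only by converging to some $c_k$. This cannot happen at a time $s<1$, since the left-hand side of \eqref{eq:cont} would be unbounded there and the right-hand side is not. As $s\to1$, the path $\tilde\gamma$ converges in $\Sigma'$. Write $w=w_j(\gamma(s))$, so that $|w|^2=2|\la(s)-\la(1)|$. If the limit of $\tilde\gamma$ is not $c_j$, then $h_j(\tilde\gamma)=O(|w|^{-1})$. If it is $c_j$, then $\tilde\gamma=\sigma_j\gamma$ near $s=1$, and $h_j(\tilde\gamma)\sim-w^{-3}$. In both cases the $j$-th component of \eqref{eq:cont} has exact order $|\la(s)-\la(1)|^{-3/2}$. By Lemma~\ref{lem:local} and \eqref{eq:phi}, the $j$-th component of $\beta'$ can grow this fast only at $u_j$. So $\la(1)=u_j$, which is \eqref{eq:period}.

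Taking $j=i$ shows that all periods and residues of $dx$ vanish. The general case of \eqref{eq:period} then gives (2).

\smallskip
\emph{Step 3: \textup{(S)} is necessary.}
Now $\la$ is a branched covering, and the $z_i^\pm$ extend to sheets over $D$. By \eqref{eq:h}, $d\beta_i$ is the difference of the values of $\Xi_0$ on two sheets. The forms $\Xi_0^k$ are holomorphic at the poles of $\la$. Therefore every $\beta_i$ is bounded as $\la\to\infty$ along a ray in $D$.

Suppose that (S) fails. Since $V^T=-V$, the Jordan form of $V$ is symmetric under $\mu\mapsto-\mu$. So we can choose an eigenvalue $\mu$ of maximal real part such that either $\re\mu>\half$, or $\mu=\half$ and it has a nontrivial Jordan block. No number $\mu+m$, $m\ge1$, is an eigenvalue. Hence the Frobenius method gives solutions
\[
\chi_v=T(1/\la)\,\la^{-V-1/2}v,
\]
where $v$ runs over the generalized $\mu$-eigenspace, and $T$ is a holomorphic family of linear maps from this space to $\C^n$ with $T(0)$ the inclusion.

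In the first case let $v$ be an eigenvector. Then $(\chi_v|\beta_i)=O(|\la|^{1/2-\re\mu})$ along the ray, so this constant is zero. In the second case choose $v\ne0$ and $\tilde v$ with $(V-\half)\tilde v=v$ and $(V-\half)v=0$. Then $\chi_{\tilde v}=-\chi_v\log\la+O(1/\la)$. Pairing with $\beta_i$ shows that $(\chi_v|\beta_i)\log\la$ is bounded, so again $(\chi_v|\beta_i)=0$. In both cases $\chi_v$ is a polynomial by Lemma~\ref{lem:local}. But it is non-zero and tends to $0$ along the ray, a contradiction.

\smallskip
\emph{Step 4: uniqueness.}
Label the sheets over $D$ by $1,\dots,N$, and let $z_i^\pm$ lie on the sheet $a_i^\pm$. Comparing polar parts in \eqref{eq:oddodd} as before, we get $C_{ij}=\langle r_i,r_j\rangle$. The covering is glued from these sheets as in Section~\ref{sec:construction}, and no vertex of its graph is isolated. If $C$ is indecomposable, the graph is connected. Then $\Sigma$ is connected, and the $r_i$ generate the root lattice $A_{N-1}$, with $N=\operatorname{rank}C+1$.

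For a second curve, with roots $\tilde r_i$, the rule $r_i\mapsto\tilde r_i$ is an isometry of $A_{N-1}$. Every such isometry is a permutation of the $\eps_a$ multiplied by $\pm1$. So the two coverings are isomorphic, by a map that preserves the labels of the $c_i$ and multiplies all $w_i$ by the same sign. The statement on $y$ follows from \eqref{eq:R1}.

The difference of the two kernels is a holomorphic bidifferential. It vanishes at all points $(c_i,c_j)$, by the constant term of \eqref{eq:R2}. Since $d\la$ has poles, $n>2g(\Sigma)-2$, so a holomorphic 1-form vanishing at all $c_i$ is zero. Applying this in each variable shows that the kernels agree.
\end{proof}

\begin{corollary}\label{cor:dubrovin}
At a tame point, suppose that Dubrovin's curve $\mathcal D$ is compact, that $dp$ is meromorphic on it, and that $\la$ has exactly one critical point over each $u_i$. Then \textup{(A)} holds. A kernel $B$ such that $(\mathcal D,d\la,p,B)$ represents $\alpha$ exists if and only if \textup{(S)} holds. It is then unique, and is given by \eqref{eq:model}.

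If $C$ is non-degenerate, then \eqref{eq:model} gives a representing kernel on $\mathcal D\setminus\la^{-1}(\infty)$, whether or not \textup{(S)} holds.
\end{corollary}

\begin{proof}
Define the $r_i$ from the sheets of $\mathcal D$. Let $P$ be the linear map sending $\eps_a$ to the value of $p'$ on the sheet $a$. Then $P(r_i)=-\un^T\beta_i$. Continue this identity around $u_j$. The left-hand side becomes $P(r_i-\langle r_i,r_j\rangle r_j)$, and the right-hand side becomes $-\un^T(\beta_i-C_{ij}\beta_j)$. Since $\un^T\beta_j\ne0$, we get $C_{ij}=\langle r_i,r_j\rangle$. So $\mathcal D$ is the compactification of the covering of Section~\ref{sec:construction}, and $p$ satisfies \eqref{eq:R1}. Now apply Theorems~\ref{thm:compact} and~\ref{thm:parabolic}.
\end{proof}

\begin{remark}\label{rem:marking}
Take the elliptic curve of \cite[Section 9]{DNOPS}, with $x=\wp(z)$, $y=z$ and $B=(\wp(z_1-z_2)+c)\,dz_1dz_2$. It passes the compatibility test for every constant $c$. By \eqref{eq:R2} we have $(R_1)_{ij}=B^{ij}_{00}$, and this depends on $c$. Normalizing on the $\mathcal A$-cycle and on the $\mathcal B$-cycle gives different values of $c$, by Legendre's relation. So these two kernels cannot both give the CohFT of one fixed point in a fixed frame. Formula \eqref{eq:model} selects the correct kernel without reference to a marking.
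\end{remark}

\section{General theory}\label{sec:general}

One can try to restore compactness by relaxing the recursion. For instance, one can allow more critical points, weights, or additional poles of $B$. The following definition retains only what is needed to recover $R$. It covers the kernels $\sum_{w\in W}(\gamma|w\gamma)B(z_1,wz_2)$ of \cite{Mil15} and \cite[Section 10]{DNOPS}.

\begin{definition}
An \emph{algebraic model} of $\alpha$ consists of a compact Riemann surface $\Sigma$, a meromorphic 1-form $dx$, a choice $c_1,\dots,c_n$ of some of its simple zeros, non-zero constants $\nu_1,\dots,\nu_n$, and a meromorphic bidifferential $B$ with arbitrary poles. We require \eqref{eq:oddodd} to hold with its right-hand side multiplied by $\nu_i\nu_j$.
\end{definition}

\begin{theorem}\label{thm:algebraic}
The CohFT $\alpha$ has an algebraic model if and only if \textup{(F)} holds. At a tame point the model can then be chosen connected.
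\end{theorem}

\begin{proof}
Assume (F). The monodromy group acts on $H/H_0$, which is isomorphic to the span of the $\beta_i'$, through a finite group. Let $\la\colon\Sigma\to\mathbb P^1$ be the corresponding compact Galois covering. Let $c_i$ be the point over $u_i$ on the boundary of a fixed sheet. It is a simple zero of $d\la$ by \eqref{eq:monodromy}. For $\chi,\tilde\chi\in H$, the form $K(\chi,\tilde\chi)\,d\la_1d\la_2$ is single-valued on $\Sigma\times\Sigma$ by Lemma~\ref{lem:K}(c). It is meromorphic, because $t^2K$ has at most power growth in each variable at the points over the $u_i$ and $\infty$.

At a tame point, choose $\chi\in H$ with all $\nu_i:=(\chi|\beta_i)$ non-zero, and take $B=K(\chi,\chi)\,d\la_1d\la_2$. By Lemma~\ref{lem:local} this is an algebraic model. It is the construction of \cite{Mil15}, applied to $H/H_0$. At an arbitrary point, take $n$ copies of $\Sigma$, with $c_i$ on the $i$-th copy, and use $K(\beta_i,\beta_j)$ on the product of the $i$-th and $j$-th copies. Then $\nu_i=2$.

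Conversely, suppose that an algebraic model is given. The coefficient of $w_i^{-1}$ in the Laurent expansion of $b(z_1,z_2)$ at $z_1=c_i$ is a meromorphic function of $z_2$. Divide it by $\nu_i$ and call the result $h_i$. As in Lemma~\ref{lem:B},
\[
h(z_j^+)-h(z_j^-)=\nu_j\beta_j' .
\]
Fix $j$, and let $\Sigma_j$ be the component containing $c_j$. Consider the field $\mathbb F$ generated by the germs $f(z_j^\pm(\la))$, where $f$ runs over the meromorphic functions on $\Sigma_j$. It is closed under $d/d\la$ and contains the components of $\beta_j'$. The $j$-th component of $\beta_j''$ is non-zero, so \eqref{eq:GM1} shows that $\la\in\mathbb F$. It suffices to prove that $\mathbb F$ has transcendence degree one over $\C$.

Suppose not. Then substitution of $(z_j^+,z_j^-)$ is an isomorphism $\C(\Sigma_j\times\Sigma_j)\to\mathbb F$. It carries $\partial_{x_1}+\partial_{x_2}$ to $d/d\la$, where $\partial_{x_1}$ and $\partial_{x_2}$ are the commuting vector fields dual to $dx$ on the two factors. Let $\Lambda$ correspond to $\la$, so that $(\partial_{x_1}+\partial_{x_2})\Lambda=1$. Then $\partial_{x_1}\Lambda$ and $\partial_{x_2}\Lambda$ are annihilated by $\partial_{x_1}+\partial_{x_2}$. They therefore correspond to constant germs, and are constants. Their sum is $1$, so one of them is non-zero. Restricting $\Lambda$ to a generic fiber in that direction gives a meromorphic primitive $x$ of $dx$ on $\Sigma_j$. But then $x(z_1)-x(z_2)$ is a non-zero element whose image in $\mathbb F$ is zero. This contradiction proves (F).
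\end{proof}

Conditions (A) and (L) imply (F), since $\beta_i'$ is the difference of two branches of the meromorphic function $\phi'$ of Section~\ref{sec:construction}. This completes the proof of \eqref{eq:table}.

\section{Quantum cohomology and Coxeter groups}\label{sec:examples}

\subsection{Quantum cohomology}
Let $X$ be a smooth projective variety. Fix a semi-simple point of its quantum cohomology, within a domain of convergence.

\begin{theorem}\label{thm:QH}
If $\dim X\ge2$, then $\alpha$ has no compact spectral curve. If $c_1(X)^2\ne0$ in $H^4(X,\C)$, then it has no parabolic spectral curve and no algebraic model. Both statements apply when $X$ is Fano of dimension at least two, in particular to $\mathbb P^k$, $k\ge2$.
\end{theorem}

We need one general consequence of (F).

\begin{proposition}\label{prop:jordan}
If \textup{(F)} holds, then the monodromy $M_0$ of the system $dY/d\zeta=(U+V/\zeta)Y$ around $\zeta=0$ satisfies $(M_0^m-1)^2=0$ for some even $m>0$.
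\end{proposition}

\begin{proof}
Use the Galois covering from the proof of Theorem~\ref{thm:algebraic}. Let $\gamma_j$ be the lift of the cut from $u_j$ that passes through $c_j$ and joins two poles of $\la$, with a small detour around $c_j$. For $\zeta$ such that $e^{\zeta\la}$ decays along the cuts, put
\[
Y_j=\zeta^{-1/2}\int_{\gamma_j}e^{\zeta\la}\,d\beta_j .
\]
Integration by parts and \eqref{eq:GM1} show that $Y_j$ solves the system. By \eqref{eq:phi}, as $\zeta\to\infty$ it is a non-zero multiple of $e^{\zeta u_j}(e_j+O(1/\zeta))$. So the $Y_j$ form a basis of solutions.

Let $m$ be an even multiple of all the orders of the poles of $\la$. Turn $\zeta$ around the origin $m$ times, rotating the ends of $\gamma_j$ accordingly. This changes $\gamma_j$ by closed loops around poles of $\la$, and the integral over a closed loop is entire in $\zeta$. Hence $(M_0^m-1)Y_j$ is $\zeta^{-1/2}$ times an entire function, and is fixed by $M_0^m$.
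\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QH}]
The unit has eigenvalue $-\half\dim X$, so (S) fails when $\dim X\ge2$. For quantum cohomology, $M_0$ is conjugate to $(-1)^{\dim X}\exp(2\pi\sqrt{-1}\,c_1(X)\cup)$; see \cite[Lecture 2]{Dub98}. So $(M_0^m-1)^2=0$ forces $c_1(X)^2=0$. If $c_1(X)^2\ne0$, then (F) fails, and \eqref{eq:table} applies.
\end{proof}

\subsection{Coxeter groups}
Consider a tame point of the orbit space of a finite irreducible Coxeter group $W$. The monodromy of \eqref{eq:GM} is the reflection representation of $W$ \cite{Dub96,Dub98}. So (F) holds and $C$ is non-degenerate. If (A) holds, the graph of the $r_i$ is a tree, and $W$ is a symmetric group. Thus outside type $A_n$ there is no compact or parabolic spectral curve. The modification of the recursion in \cite{Mil15} cannot be avoided for $D_n$, $E_6$, $E_7$ and $E_8$.

\appendix
\section{Frobenius manifolds of rank 2}

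At a tame point in rank $2$ the eigenvalues of $V$ are $\pm d/2$. The monodromy of \eqref{eq:GM} at infinity therefore has trace $-2\cos\pi d$. It is also a product of two reflections \eqref{eq:monodromy}, which has trace $C_{12}^2-2$. Hence $C_{12}=\pm2\sin(\pi d/2)$.

Condition (A) says that $C_{12}\in\{0,\pm1,\pm2\}$, and (S) says that $|\re d|\le1$. So a compact spectral curve exists precisely for
\[
d\in\{0,\pm\tfrac13,\pm1\}.
\]
For $d=5/3$ the matrix $C$ is of type $A_2$ but (S) fails, so there is a parabolic curve and no compact one. For $d=1/2$ the monodromy group is dihedral of order $8$ and (A) fails, so there is an algebraic model and no parabolic curve. For irrational $d$ there is no algebraic model.

\end{document}
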